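\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\title{Magnon-bound-state hierarchy of the long-range quantum Ising chain at the two ends of the non-classical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Ising chain with couplings $1/r^{1+\sigma}$ is studied analytically on the ordered side of its critical point, where the ratios of the excitation masses $m_1<m_2<\dots$ are universal. Exact diagonalization has suggested that $m_2/m_1$ stays close to $2$, with a shallow minimum at an intermediate $\sigma$. We determine this ratio by controlled expansions at both ends of the regime $2/3<\sigma<7/4$. On an interval above $\sigma=2/3$ there is no bound state, and $m_2/m_1=2$. For small $\delta=7/4-\sigma$ there are infinitely many stable particles, with $m_n/m_1\simeq1+C_n\delta^{8/5}$ and $C_2=0.429$. Hence $m_2/m_1$ falls to $1$ instead of returning to $2$. We also show that two magnons do bind for small $\delta$, into a narrow resonance above the whole stable series. Its scaled mass is $2-C_*\delta^{8/5}$, with $C_*>0.02$.
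\end{abstract}

\section{Introduction}

Power-law interactions change the universality class of an order-disorder transition \cite{Fisher,Sak}. Their quantum version \cite{Dutta,Defenu} is realized with trapped ions \cite{Britton,Islam}, where bound-state energies have been measured \cite{Tan}. For the ferromagnetic chain with couplings $1/r^{1+\sigma}$, the transition is mean-field-like for $\sigma<2/3$ and of the short-range Ising type for $\sigma>7/4$. In between, the exponents vary with $\sigma$. They are known perturbatively near $\sigma=2/3$ \cite{Dutta,Benedetti}. Recently Rong \cite{Rong} obtained them near $\sigma=7/4$ by extending the classical theory of Behan {\it et al.} \cite{Behan}.

Less is known about the universal spectrum of the ordered phase. In the three-dimensional short-range model, two magnons of mass $m_1$ form a bound state with $m_2/m_1=1.83(3)$ \cite{Caselle99}. The non-perturbative renormalization group predicts a non-monotonic dependence of this ratio on the dimensionality $D$ \cite{Rose}. Nishiyama \cite{Nishiyama} diagonalized long-range chains of up to $22$ spins and estimated $m_2/m_1=1.895(10)$, $1.845(10)$ and $1.879(17)$ at $\sigma=0.8$, $1$ and $1.3$. He concluded that the $\sigma$ dependence resembles the $D$ dependence. To our knowledge, no analytical result for this amplitude ratio is available.

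A separate line of work treats the gapped phase in terms of kinks (domain walls). Liu {\it et al.} \cite{Liu} derived the power-law attraction between bare kinks. Vasilyev and Saberi \cite{Vasilyev} expressed it through the dressed magnetization, and studied the resulting Schr\"odinger problem at $\sigma=3$. Vovrosh {\it et al.} \cite{Vovrosh} found metastable four-kink states on the lattice. In these works the strength of the attraction depends on microscopic parameters.

In this paper, we use the fact that this strength becomes universal at criticality, and small as $\sigma\to7/4$. Together with a Bethe-Salpeter analysis near $\sigma=2/3$, this gives the following results, where $\delta=7/4-\sigma$.
\begin{enumerate}
\item There is a $\sigma_b>2/3$ such that no bound state exists for $2/3<\sigma<\sigma_b$.
\item For small $\delta>0$ there are infinitely many stable particles. At fixed $n$,
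\begin{equation}\label{main}
\frac{m_n}{m_1}=1+C_n\,\delta^{8/5}\,[1+O(\delta\ln\delta)],\qquad
C_2=0.429,\quad C_3=0.549,\quad C_\infty=0.732 .
\end{equation}
\item For small $\delta>0$ two magnons bind into a narrow resonance of mass $m_*$, with
\begin{equation}\label{mol}
\frac{m_*}{m_1}=2-C_*\,\delta^{8/5}\,[1+O(\delta\ln\delta)],\qquad C_*>0.02 .
\end{equation}
\end{enumerate}
These are results of renormalized perturbation theory. As usual, we assume that the lattice transition is governed by the stable fixed point found in each expansion. The inequalities for the resulting two- and four-body problems are rigorous.

The model is
\begin{equation}\label{H}
H=-J\sum_{i<j}\frac{S^z_iS^z_j}{|i-j|^{1+\sigma}}-h\sum_iS^x_i ,\qquad J>0 .
\end{equation}
The spin magnitude and the symmetric on-site terms added in Ref.~\cite{Nishiyama} do not affect universal ratios, provided that the transition remains in the same class. We take the length $L\to\infty$ first, and then let $h$ approach $h_c$ from below. The masses $m_n$ are the successive zero-momentum excitation energies above one ordered vacuum. If $m_1$ is the only discrete level, $m_2$ denotes the edge of the continuum.

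Section~\ref{sec2} derives the three results and compares them with earlier work. Section~\ref{sec3} gives a summary. Two calculations are placed in the appendices.

\section{Analytical results}\label{sec2}

\subsection{Preliminary survey: Fixed-point coupling near $\sigma=7/4$}\label{sec21}

We first need the strength of the long-range tail at the fixed point. The flow equation below is due to Rong \cite{Rong}. We rederive it briefly to fix the normalization, and evaluate its coefficient in closed form.

Let $s$ be the spin field of the two-dimensional Ising theory, with unit velocity and $\langle s(X)s(0)\rangle=|X|^{-1/4}$ at criticality. The tail adds to the Hamiltonian the term
\begin{equation}\label{V}
V=-g\int_{x<y}dx\,dy\,\frac{s(x)s(y)}{|x-y|^{1+\sigma}} ,
\end{equation}
where $g$ has scaling dimension $\delta$. Eliminating the pairs with $1<y-x<e^{dl}$ adds
$-g\,dl\int d^2X\,s(X+\frac12)s(X-\frac12)$ to the action, with $X=x+i\tau=|X|e^{i\theta}$. This has two effects.

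Away from other operators, the product expands as $1+\frac12{\cal E}-\frac\pi2{\cal H}+\dots$, where ${\cal E}$ is the thermal operator and ${\cal H}$ is the Hamiltonian density. The first two terms shift the vacuum energy and $h_c$. The third changes the velocity $v$ according to $d\ln v/dl=\pi g/2$.

Near a spin at the origin, the product is governed by the four-spin function
\begin{equation}\label{F}
F(X)=\frac{\sqrt{(1+r_++r_-)/2}}{(r_+r_-)^{1/4}}
=1+\frac1{4|X|}+\frac{\cos2\theta}{32|X|^2}+O(|X|^{-3}),\qquad r_\pm=|X\pm\tfrac12| .
\end{equation}
The three displayed terms are the bulk contributions just counted. The integral $I'$ of the remainder multiplies the spin by $1+gI'dl$. The third term represents a change of the Hamiltonian, so it must be integrated at fixed $\tau\ne0$. Over a disc with a thin strip around $\tau=0$ removed, $\cos2\theta/|X|^2$ integrates to $\int_0^{2\pi}\cos2\theta\,\ln|\sin\theta|\,d\theta=-\pi$. Hence $I'=I+\pi/32$, where
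\begin{equation}\label{I}
I=\lim_{R\to\infty}\Big[\int_{|X|<R}F\,d^2X-\pi R^2-\frac{\pi R}2\Big]
=-\frac{9\pi}{8}\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}=-0.4037456\dots
\end{equation}
The closed form is derived in Appendix~\ref{appA}. It agrees with the numerical values of Refs.~\cite{Behan,Rong}.

The dimensionless coupling contains two spin normalizations and one factor $1/v$. Therefore
\begin{equation}\label{flow}
\frac{dg}{dl}=\delta\,g-b\,g^2+\dots,\qquad
b=\frac\pi2-2I'=\frac{\pi}{16}\Big[7+36\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\Big]=2.18194 .
\end{equation}
The stable fixed point is $g_*=\delta/b+O(\delta^2)$. Its dynamical exponent is $z\simeq1-\pi g_*/2=1-0.7199\,\delta$, as in Ref.~\cite{Rong}.

\subsection{Scaled mass $m_2/m_1$: Small-$\sigma$ side}\label{sec22}

Near $\sigma=2/3$ the small parameter is $\epsilon=3\sigma/2-1$, and the action is \cite{Dutta,Benedetti}
\begin{equation}
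S=\int d\tau\,dx\,\Big[\frac12(\partial_\tau\phi)^2+\frac12\phi|\partial_x|^\sigma\phi+\frac\lambda{4!}(\phi^2-\phi_0^2)^2\Big].
\end{equation}
We set $m_1=1$. To leading order, the magnon energy is $\omega_k=(1+|k|^\sigma)^{1/2}$, and the square of the cubic vertex is $3\lambda$. The one-loop bubble is $\int dk/(8\pi\omega_k^3)=1/(4\pi\epsilon)+O(1)$. Thus $d\lambda/dl=\epsilon\lambda-3\lambda^2/8\pi$, and the renormalized coupling in the scaling limit is $\lambda=8\pi\epsilon/3+O(\epsilon^2)$.

We look for bound states with the Bethe-Salpeter equation, as was done for the short-range model in Ref.~\cite{Caselle02}. Let $T_E(q,q')$ be the two-magnon amplitude at total energy $E\le2$ and zero total momentum, with the direct-channel one-magnon exchange removed. Here $q=(u,k)$ is the relative Euclidean frequency and momentum. The equation reads $T_E=K_E-\frac12K_E\Pi_ET_E$, with
\begin{equation}
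\Pi_E(q)=\frac1{[u^2+(\omega_k-E/2)^2]\,[u^2+(\omega_k+E/2)^2]} .
\end{equation}
At tree level the irreducible kernel is
\begin{equation}
K=\lambda\,[1-3G(q-q')-3G(q+q')],\qquad G(q)=\frac1{u^2+\omega_k^2}\le1 .
\end{equation}
It is independent of $E$, and $|K|\le5\lambda$.

The integral of $\Pi_E$ has an ultraviolet pole $1/\epsilon$, which belongs to the renormalization of $\lambda$. We remove it by subtracting the equation at $E=0$:
\begin{equation}\label{BS}
T_E=T_0-\tfrac12\,T_0\,(\Pi_E-\Pi_0)\,T_E .
\end{equation}
Here $T_0=K+O(\lambda^2)$ is a renormalized Euclidean vertex. The omitted $E$ dependence of $K_E$ is $O(\lambda^2)$. It is regular at $E=2$, because $K_E$ has no two-particle cut.

For $0\le E\le2$ we have
\[
|\Pi_E^{-1}-\Pi_0^{-1}|=\frac{E^2}2\Big|u^2-\omega_k^2+\frac{E^2}8\Big|\le2(u^2+\omega_k^2),
\]
and so $|\Pi_E-\Pi_0|\le2\Pi_E/\omega_k^2$. Moreover,
\[
\int\frac{du}{2\pi}\,\Pi_E=\frac1{\omega_k(4\omega_k^2-E^2)}\le\frac1{4\omega_k|k|^\sigma}.
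\]
The norm of the integral operator in Eq.~(\ref{BS}), acting on bounded functions, is therefore at most
\begin{equation}\label{norm}
\frac{5\lambda}{4\pi}\int_0^\infty\frac{dk}{k^\sigma\omega_k^3}
=\frac{5\lambda}{4\pi\sigma}\,B\Big(\frac1\sigma-1,\frac52-\frac1\sigma\Big)=10\,\epsilon+O(\epsilon^2).
\end{equation}
This bound holds up to and including the threshold. Higher orders change the large-$q$ behavior of $T_0$ by powers $|q|^{O(\epsilon)}$, which do not affect the convergence of the integral.

For small $\epsilon$, the iteration of Eq.~(\ref{BS}) converges, and $T_E$ has no pole. The subtracted self-energy $\Sigma(E)$, which is built from $T_E$ and two cubic vertices, is then $O(\epsilon)$ throughout $0\le E\le2$. The inverse propagator $1-E^2+\Sigma(E)$ can vanish only near $E=1$. There $\Sigma$ is analytic with a small derivative, so the magnon is the only zero. Consequently,
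\begin{equation}\label{two}
m_2/m_1=2\qquad(2/3<\sigma<\sigma_b)
\end{equation}
for some $\sigma_b>2/3$.

We add two remarks. First, Eq.~(\ref{two}) is an equality on an interval, with no small binding energy left over. The dispersion $|k|^\sigma$ with $\sigma<1$ makes the threshold integral in Eq.~(\ref{norm}) finite, so binding requires a finite coupling. Second, the value of $\sigma_b$ lies beyond the reach of the expansion.

\subsection{Scaled masses $m_n/m_1$: Large-$\sigma$ side}\label{sec23}

In the ordered phase, the flow (\ref{flow}) stops at the correlation length. As $h\to h_c$ at fixed $\delta>0$, the coupling at that scale tends to $g_*$, whatever its bare value. The scaling theory is thus the free theory of fermionic kinks of mass $M$, perturbed by Eq.~(\ref{V}) with $g=g_*$. We use units $M=v=1$. The bound states will turn out to be large and slow, so we can reduce the problem to quantum mechanics, as McCoy and Wu did for a weak longitudinal field \cite{McCoy}.

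We need the following exact properties of the free theory \cite{Berg,Fonseca}. The magnetization is
\begin{equation}
\bar s=2^{1/12}e^{-1/8}A_G^{3/2}=1.357838 ,
\end{equation}
where $A_G$ is Glaisher's constant. With $\omega=(1+p^2)^{1/2}$, and up to phase conventions, the elementary form factors are
\begin{equation}\label{ff}
\langle p|s(0)|p'\rangle=i\bar s\,\frac{\omega+\omega'}{\sqrt{\omega\omega'}}\,{\rm P}\frac1{p-p'},\qquad
\langle0|s(0)|p,p'\rangle=\frac{i\bar s\,(p-p')}{\sqrt{\omega\omega'}\,(\omega+\omega')} .
\end{equation}
The others follow from Wick's theorem.

The first expression in Eq.~(\ref{ff}) is the kernel of $\bar s\,{\rm sgn}(\hat x)$, up to a factor $1+O(p^4)$. The second is $O(p)$ and is regular at small momenta. Hence, on slow and well separated kinks at $x_1<x_2<\dots$, the spin acts as
\[
s(x)=\bar s f(x),\qquad f(x)=\prod_j{\rm sgn}(x-x_j).
\]
Virtual kinks exchanged between $s(x)$ and $s(y)$ give terms that decay exponentially with $|x-y|$.

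Relative to the vacuum, Eq.~(\ref{V}) becomes $\frac12g\bar s^2\int_{x<y}[f(y)-f(x)]^2(y-x)^{-1-\sigma}$. We write $f(y)-f(x)=\int_x^yf'$, where $f'=\pm2\sum_j(-1)^j\delta(x-x_j)$, and use
\[
\int_{-\infty}^{x_i}dx\int_{x_j}^\infty dy\,(y-x)^{-1-\sigma}=\frac{(x_j-x_i)^{1-\sigma}}{\sigma(\sigma-1)} .
\]
The terms with $i=j$ renormalize the kink mass, and we let $M$ denote the renormalized value. For $N$ kinks this gives
\begin{equation}\label{Heff}
H_N=N+\sum_{j=1}^N\frac{p_j^2}2+\alpha\sum_{i<j}\frac{(-1)^{j-i}}{(x_j-x_i)^{\sigma-1}},\qquad
\alpha=\frac{4g\bar s^2}{\sigma(\sigma-1)} .
\end{equation}
By Fermi statistics, the wave function vanishes when two kinks meet. The form of the potential is that of Refs.~\cite{Liu,Vasilyev}. Its strength is now a universal number:
\begin{equation}\label{A}
\alpha=A\,\delta+O(\delta^2),\qquad A=\frac{64\,\bar s^2}{21\,b}=2.5752 .
\end{equation}

Set $\sigma-1=3/4$ in Eq.~(\ref{Heff}). The kinetic and potential energies balance at the length
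\[
a=\alpha^{-4/5}\gg1 ,
\]
and binding energies are of order $a^{-2}=\alpha^{8/5}$. We now estimate the neglected terms relative to $a^{-2}$.
\begin{enumerate}
\item[(i)] The magnetization, the ratio of the inertial mass to the rest mass, and $g_*$ all have relative corrections $O(\delta)$. Restoring the exponent $\sigma-1=3/4-\delta$ gives $O(\delta\ln a)=O(\delta\ln\delta)$.
\item[(ii)] The $p^4$ term of the dispersion has relative size $a^{-2}\sim\delta^{8/5}$.
\item[(iii)] A kink is not a sharp step. However, reflection combined with spin reversal makes its profile odd about its center. The deviation from a step thus integrates to zero, and no potential $g\,r^{-\sigma}$ arises. The leading shape correction is $g\,r^{-1-\sigma}$, of relative size $a^{-2}$. The mutual polarization of two kinks gives $g^2r^{1-2\sigma}$, which is smaller still.
\item[(iv)] The remaining terms have strength $O(g)$, and act only when two kinks are within a distance of order one. They include the annihilation of a pair by $s(x)$ and its re-creation by $s(y)$. The wave function behaves as $a^{-3/2}r$ at small separation $r$, so such a configuration has probability $O(a^{-3})$. The relative correction is $g/a\sim\delta^{9/5}$.
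\end{enumerate}
Virtual states with high momenta or additional pairs cost an energy of order one. They only correct the coefficients of these terms by further powers of $g$. The total relative error is therefore $O(\delta\ln\delta)$.

For $N=2$ and zero total momentum, the substitution $x_2-x_1=ax$ gives the parameter-free problem
\begin{equation}\label{schr}
-\psi''-x^{-3/4}\psi=-e_n\psi,\qquad \psi(0)=0 .
\end{equation}
The potential is attractive and decays more slowly than $x^{-2}$. There are therefore infinitely many simple levels $e_1>e_2>\dots>0$, which accumulate at zero. Appendix~\ref{appB} gives
\begin{equation}\label{en}
e_1=0.3223,\qquad e_2=0.1335,\qquad e_3=0.0806 .
\end{equation}
The masses are $m_n=M(2-e_n\alpha^{8/5})$. They lie below both continua, which begin at $2M$ and $2m_1$, so all these particles are stable. Dividing by $m_1$, we arrive at Eq.~(\ref{main}), with
\begin{equation}\label{Cn}
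C_n=\frac{e_1-e_n}2\,A^{8/5}=2.271\,(e_1-e_n).
\end{equation}

We add three remarks. First, the lowest level is the magnon. By Eq.~(\ref{ff}), each level couples to the spin with an amplitude proportional to $\psi_n'(0)\neq0$. The entire series thus appears in the spin structure factor.

Second, $\delta$ can be eliminated between the results. As $\delta\to0$,
\begin{equation}
\frac{m_2}{m_1}-1\simeq0.725\,(1-z)^{8/5},\qquad \frac{m_3-m_1}{m_2-m_1}\to1.28 .
\end{equation}

Last, the reduction also applies for $\sigma\ge7/4$, with $g$ evaluated at $l\simeq\ln(1/t)$, where $t=1-h/h_c$. Equation~(\ref{flow}) gives $g\simeq1/(bl)$ at $\sigma=7/4$, and $g\propto t^{\sigma-7/4}$ above it. For a general exponent $\sigma<3$, the binding energies scale as $\alpha^{2/(3-\sigma)}$. Hence, as $t\to0$,
\begin{equation}\label{above}
\frac{m_n}{m_1}-1\simeq\frac{C_n}{[\ln(1/t)]^{8/5}}\quad\Big(\sigma=\frac74\Big),\qquad
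\frac{m_n}{m_1}-1\propto t^{\frac{4\sigma-7}{6-2\sigma}}\quad\Big(\frac74<\sigma<3\Big).
\end{equation}

\subsection{Scaled two-magnon-molecule mass $m_*/m_1$: Large-$\sigma$ side}\label{sec24}

The particle $m_2$ found above is an internal excitation of one magnon. A state of two magnons has four kinks. We now show that such a state is bound as well.

Take $N=4$ in Eq.~(\ref{Heff}), and measure the gaps $r_i=x_{i+1}-x_i$ in units of $a$. At zero total momentum, $H_4=4+\alpha^{8/5}\hat H$, where
\begin{align}
\hat H={}&-\partial_1^2-\partial_2^2-\partial_3^2+\partial_1\partial_2+\partial_2\partial_3
-r_1^{-3/4}-r_2^{-3/4}-r_3^{-3/4}\nonumber\\
&+(r_1+r_2)^{-3/4}+(r_2+r_3)^{-3/4}-(r_1+r_2+r_3)^{-3/4}.
\end{align}
Two separated magnons have the energy $-2e_1$. Consider the trial function
\begin{equation}
\Psi=r_1r_2r_3\,\exp[-y(r_1+r_3)/2-yr_2/4],\qquad y>0 .
\end{equation}
The mixed derivatives have zero mean in a real product state, so the kinetic energy is $9y^2/16$.

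Under $\Psi^2$, the gaps $r_1$ and $r_3$ have the gamma distribution of shape $3$ and rate $y$. Expanding $e^{-yr_2/2}=e^{-yr_2}\sum_j(yr_2/2)^j/j!$ shows that $r_2$ is a mixture of gamma variables of rate $y$ and shapes $3+j$, with weights $P_j=\binom{j+2}2\,2^{-3-j}$. Shapes add when independent variables of equal rate are added. A variable of shape $k$ has $\langle r^{-3/4}\rangle=c_ky^{3/4}$, with $c_k=\Gamma(k-\frac34)/\Gamma(k)$. The potential energy is therefore $-Uy^{3/4}$, where
\begin{equation}
U=2c_3+\sum_{j\ge0}P_j\,(c_{3+j}-2c_{6+j}+c_{9+j}).
\end{equation}
Every term of the sum is positive, because $c_k$ is convex in $k$. We have $2c_3=1.133003$, and the first nine terms, in units of $10^{-6}$, are
\[
23424,\quad19090,\quad11791,\quad6574,\quad3488,\quad1800,\quad913,\quad459,\quad229 .
\]
Thus $U>1.2007$. Minimizing over $y$, we obtain
\begin{equation}\label{E4}
E_4\equiv\inf{\rm spec}\,\hat H\le-\frac{15}{16}\Big(\frac{2U}3\Big)^{8/5}<-0.6566 .
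\end{equation}
Appendix~\ref{appB} proves that $e_1<0.3233$. The binding energy $\eta=-2e_1-E_4$ hence satisfies $\eta>0.01$.

It remains to check that $E_4$ is a discrete level. By the HVZ theorem \cite{Reed}, the continuum of $\hat H$ starts at $\min(-2e_1,E_3)$, where $E_3$ is the lowest three-kink energy. If $E_3\ge-2e_1$, then Eq.~(\ref{E4}) lies below the continuum. If $E_3<-2e_1$, then the three kinks form a bound cluster, since their own threshold is $-e_1$. This cluster attracts a distant fourth kink with the potential $-r^{-3/4}$, which always produces levels below $E_3$. In both cases $E_4$ is discrete.

We conclude that $m_*=2m_1-\eta\,\alpha^{8/5}M$. This is Eq.~(\ref{mol}), with
\begin{equation}
C_*=\tfrac12\,\eta\,A^{8/5}>0.02 .
\end{equation}

Since $m_*\approx4M$, the molecule can decay into two fast kinks. The decay requires the annihilation of a pair, which has amplitude $O(g)$ and occurs in a configuration of probability $O(a^{-3})$. By the golden rule, the width is at most $O(g^2a^{-3})=O(\delta^{22/5})$. This is much smaller than the binding energy, so the resonance is sharp.

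\subsection{Comparison with the preceding results and the $\sigma\leftrightarrow D$ relation}\label{sec25}

The comparison made in Ref.~\cite{Nishiyama} rests on a correspondence between $\sigma$ and the dimensionality $D$ of a short-range model \cite{Angelini,Defenu}. Its simplest form is $D=2/\sigma+1$.

On the small-$\sigma$ side, our result fits this correspondence. The threshold integral in Eq.~(\ref{norm}) diverges at $\sigma=1$, just as its short-range counterpart does at $D=3$. Equation~(\ref{two}) adds that the ratio reaches $2$ before the mean-field boundary.

On the large-$\sigma$ side, the conclusions differ. The curve of Ref.~\cite{Rose}, as quoted in Ref.~\cite{Nishiyama}, has a minimum of $1.65$--$1.7$. Equation~(\ref{main}) gives values arbitrarily close to $1$. No relation between $\sigma$ and $D$ can therefore map the ratio of the two lowest masses onto that curve. The infimum of $m_2/m_1$ is approached at the short-range end, rather than at an intermediate $\sigma$.

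We add three remarks. First, the large-$\sigma$ estimates of Ref.~\cite{Nishiyama} are local maxima of a level ratio at a finite value of the finite-size-scaling variable. The bulk ratio requires $ML\gg a$ instead. The nearest-neighbor ring shows how large the difference can be. Its lowest even and odd zero-momentum excitations contain kink pairs with momenta $\pm\pi/L$ and $\pm2\pi/L$. Their energies, measured from the ground state, have the ratio
\begin{equation}
\frac{2\sqrt{(ML)^2+4\pi^2}+L\Delta}{2\sqrt{(ML)^2+\pi^2}} .
\end{equation}
Here $\Delta$ is the splitting of the two vacua, with $L\Delta=\pi/4$ at $M=0$. This ratio goes from $17/8$ at criticality to $1$ as $ML\to\infty$. It passes through $1.85$--$1.9$ on the way, although the model has no bound state.

Second, the non-monotonic trend proposed in Ref.~\cite{Nishiyama} does hold, in a modified sense, for the binding of two magnons. This binding is absent near $\sigma=2/3$, is present just below $\sigma=7/4$, and vanishes again as $\delta^{8/5}$. Near that end, however, the state is a resonance with infinitely many stable particles below it.

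Last, neither expansion is quantitatively controlled near $\sigma=1$. We therefore do not test the agreement with the $D=3$ value reported there. Nor do we determine whether that state connects to $m_2$ or to $m_*$ as $\sigma$ increases.

\section{Summary and discussions}\label{sec3}

We have determined the universal low-energy spectrum of the ordered chain (\ref{H}) near both ends of the non-classical regime. Just above $\sigma=2/3$, the magnon is the only particle, and $m_2/m_1=2$. Just below $\sigma=7/4$, the magnon is the lowest of infinitely many stable two-kink states, and
\[
m_2/m_1\simeq1+0.429\,(7/4-\sigma)^{8/5}.
\]
Two magnons form a narrow resonance there, with a binding energy that vanishes with the same exponent. The numerical picture of Ref.~\cite{Nishiyama} is thereby made precise on the small-$\sigma$ side and corrected on the large-$\sigma$ side.

Several quantities remain open: the onset $\sigma_b$, the value of $C_*$ beyond its lower bound, and the value of $\sigma$ at which the stable particles become infinite in number. The last is set by the crossing of the two thresholds, $2M=2m_1$. A numerical test of Eq.~(\ref{main}) must allow for the slow approach of $g$ to $g_*$. It would be easier to test Eq.~(\ref{Heff}) first, with $\alpha$ fixed by the measured magnetization and kink dispersion, and then to follow $\alpha$ toward its universal value (\ref{A}).

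\appendix

\section{The integral $I$}\label{appA}

Put $X=\frac12-w^2$, so that $r_-=|w|^2$ and $r_+=|1-w^2|$. The square root in Eq.~(\ref{F}) becomes $(|1+w|+|1-w|)/2$. The $w$ plane covers the $X$ plane twice, with Jacobian $4|w|^2$. Using the symmetry $w\to-w$, we find
\[
I=2\,{\rm f.p.}\!\int d^2w\,|\varphi|^2,\qquad \varphi=w^{3/4}(1+w)^{3/8}(1-w)^{-1/8},
\]
where f.p.\ means that powers of the cutoff are dropped. The shift of the center of the cutoff disc has no effect in the limit.

Let $\varphi_0=\varphi/[w(1-w^2)]$ and $\Phi=(w/2+1/4)\varphi$. Direct differentiation gives $\Phi'=\varphi+\frac3{16}\varphi_0$. Hence
\[
|\varphi|^2=\frac9{256}|\varphi_0|^2+\partial_w(\Phi\bar\varphi)-\frac3{16}\,\partial_{\bar w}(\varphi_0\bar\Phi).
\]
The last two terms are derivatives of single-valued functions. Their boundary terms at $w=0,\pm1$ are non-integer powers of the cutoff. At infinity, $\varphi_0=O(w^{-2})$, and $\varphi\propto w+\frac12+O(w^{-2})$ has no $1/w$ term. No boundary term therefore has a finite part.

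The remaining integral is the analytic continuation of the star-triangle formula,
\[
\int d^2w\,|w|^{2a_1}|1+w|^{2a_2}|1-w|^{2a_3}=\pi\,2^{-2(1+a_1)}\prod_{i=1}^3\gamma(1+a_i),\qquad \sum_ia_i=-2,
\]
where $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. In our case $(a_1,a_2,a_3)=(-\frac14,-\frac58,-\frac98)$. We have $\gamma(-\frac18)=-64\gamma(\frac78)$, and the duplication formula gives $\gamma(\frac38)\gamma(\frac78)=2^{-1/2}\gamma(\frac34)$. Thus
\[
I=\frac9{128}\,\pi\,2^{-3/2}\,\gamma(\tfrac34)\gamma(\tfrac38)\gamma(-\tfrac18)=-\frac{9\pi}8\,\gamma(\tfrac34)^2 .
\]

\section{The levels $e_n$}\label{appB}

Rescaling $x$ turns Eq.~(\ref{schr}) into
\[
x^{-3/4}\psi=\mu_n\Big(-\frac{d^2}{dx^2}+\frac14\Big)\psi,\qquad e_n=\frac14\,\mu_n^{8/5}.
\]
The functions $n^{-1}xe^{-x/2}L^{(1)}_{n-1}(x)$ form an orthonormal basis for the quadratic form of $-d^2/dx^2+\frac14$. The Laguerre polynomials satisfy $L_n^{(1)}=\sum_kd_{n-k}L_k^{(5/4)}$, with $d_j=(-\frac14)_j/j!$. The $\mu_n$ are therefore the eigenvalues, in decreasing order, of the matrix
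\begin{equation}
W_{mn}=\frac{\Gamma(9/4)}{mn}\sum_{k=0}^{\min(m,n)-1}\frac{(9/4)_k}{k!}\,d_{m-1-k}\,d_{n-1-k}.
\end{equation}
Finite blocks give lower bounds that converge to $\mu_n$. The $7\times7$ block has the leading eigenvalues $1.0344$, $0.5964$ and $0.4352$, in units of $\Gamma(9/4)=1.133003$. These give Eq.~(\ref{en}). The values of $e_1$ and $e_2$ differ by less than $10^{-4}$ from those of the $4\times4$ block.

Section~\ref{sec24} also needs an upper bound on $e_1$. We first bound $\mu_2$ by the tangent method \cite{Hall}. Concavity in $1/x$ gives $x^{-3/4}\le\frac34\xi^{1/4}/x+\frac14\xi^{-3/4}$ for every $\xi>0$. Comparison with the Coulomb levels yields
\[
e_n\le\min_\xi\Big(\frac{9\,\xi^{1/2}}{64n^2}+\frac{\xi^{-3/4}}4\Big)=\frac58\Big(\frac3{8n^2}\Big)^{3/5}.
\]
In particular, $\mu_2<0.730$.

In units of $\Gamma(9/4)$, the $2\times2$ block has $W_{11}=1$, $W_{12}=-1/8$ and $W_{22}=37/64$. Its top eigenvalue, with the unit restored, is $\rho=1.17181\dots$. The normalized eigenvector $\chi$ has $\chi_2/\chi_1=-0.2740\dots$. For $m\ge3$,
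\[
\frac{W_{m2}}{W_{m1}}=-\frac18+\frac98\,\frac{m-1}{m-9/4}\in\Big(1,\frac{23}8\Big],\qquad
|W_{m1}|=\Gamma(9/4)\,\frac{|d_{m-1}|}m\le\frac{9\,\Gamma(9/4)}{32\,m^2}.
\]
The last inequality holds because $m|d_{m-1}|$ decreases. It follows that
\[
\|(W-\rho)\chi\|^2\le0.726^2\Big[\frac{9\,\Gamma(9/4)}{32}\Big]^2\sum_{m\ge3}m^{-4}<1.1\times10^{-3}.
\]
Temple's inequality \cite{Reed} states that $\mu_1\le\rho+\|(W-\rho)\chi\|^2/(\rho-\beta)$ whenever $\mu_2\le\beta<\rho$. With $\beta=0.730$, it gives $\mu_1<1.17431$. Hence
\[
0.3221<e_1<0.3233 .
\]

\end{document}
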